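\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\iext}{\mathsf{IExt}}
\newcommand{\samp}{\mathsf{Samp}}
\newcommand{\cb}{\mathsf{CB}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\hinf}{H_\infty}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Construction of Three-Source Extractors\\ for Polylogarithmic Min-Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li (FOCS 2015) constructed an explicit extractor for one weak source and an independent block source with two blocks, and hence for three independent sources. It works for $n$-bit sources with min-entropy $k\ge\log^{12}n$, outputs $0.9k$ bits with error $2^{-k^{\Omega(1)}}$, and is strong in each of its two inputs. We give a short proof of this theorem in which the only black box is a strong seeded extractor. The proof also lowers the entropy requirement to $O(\log^6 n)$.

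The construction is built around one function: a single run of alternating extraction in which each bit of an index decides whether the next seed is short or long. We apply it to the first block to elect a small committee of indices. We then apply it to the second block and take the XOR over the committee. The argument needs no look-ahead or flip-flop extractor, no concentration inequality, and no extractor for somewhere random sources.
\end{abstract}

\section{Introduction}

\emph{Randomness extractors} turn defective random sources into almost uniform bits. They are needed because algorithms and cryptographic protocols are designed for uniform bits, whereas physical sources are biased and secrets may partly leak. The usual measure of the quality of a source is its min-entropy.

\begin{definition}
A random variable $X$ has \emph{min-entropy} $\hinf(X)=-\log_2\max_x\Pr[X=x]$. It is an \emph{$(n,k)$-source} if it takes values in $\bits^n$ and $\hinf(X)\ge k$.
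\end{definition}

No fixed function extracts even one bit from all $(n,n-1)$-sources. One remedy, due to Nisan and Zuckerman \cite{NZ96}, is to supply a short uniform seed. Below, $U_m$ is a uniform $m$-bit string and $|\cdot|$ is statistical distance.

\begin{definition}[Seeded extractor]
A map $\Ext:\bits^n\times\bits^d\to\bits^m$ is a \emph{strong $(k,\eps)$-extractor} if every $(n,k)$-source $X$ satisfies $\E_{s\in\bits^d}|\Ext(X,s)-U_m|\le\eps$.
\end{definition}

The other remedy is to use several independent weak sources and no seed.

\begin{definition}[Independent source extractor]
A map $f:(\bits^n)^h\to\bits^m$ is an \emph{$h$-source extractor} for min-entropy $k$ with error $\eps$ if $|f(X_1,\dots,X_h)-U_m|\le\eps$ whenever $X_1,\dots,X_h$ are independent $(n,k)$-sources.
\end{definition}

Chor and Goldreich \cite{CG88} handled two sources of entropy rate above $1/2$, and Bourgain \cite{Bou05} went slightly below $1/2$. A constant number of sources was shown to suffice for any constant rate \cite{BIW06}, then for min-entropy $n^{\Omega(1)}$ \cite{Rao06,BRSW12}, and then for polylogarithmic min-entropy \cite{Li13b}, building on \cite{Li13a}. Finally Li \cite{Li15} reached three sources, polylogarithmic min-entropy and error $2^{-k^{\Omega(1)}}$. Two of his three sources need only form a block source, a feature on which Cohen's Ramsey graphs \cite{Coh16} rely.

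Two-source extractors for polylogarithmic and even logarithmic min-entropy have since been found \cite{CZ19,Li23}, but their error is not negligible. Very recently, negligible error was achieved for two sources of any constant rate \cite{Li26} and of min-entropy $n^{1-\Omega(1)}$ \cite{DG26}. To our knowledge, three is still the smallest number of sources for which negligible error is known at polylogarithmic min-entropy.

We know of two routes to such an extractor, and both rest on substantial earlier work. Li's proof imports three lemmas from \cite{Li13b}, together with the extractor of \cite{BRSW12} for a somewhere random source and a weak source. The second route applies the two-source condenser of Ben-Aroya, Cohen, Doron and Ta-Shma \cite{BCDT19} and uses its output as a seed for the third source. That condenser is built from entropy-resilient functions and non-malleable extractors, and the latter are built from advice generators and correlation breakers \cite{Coh15,CGL16}.

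\subsection{Our results}

We prove the main theorem of \cite{Li15} directly from seeded extractors, and with a weaker assumption on the entropy. Block sources are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There is a constant $C_0$ such that for all integers $n\ge2$ and $k$ with $C_0\log^6n\le k\le n$ there is a polynomial-time computable function $\iext:\bits^n\times\bits^{2n}\to\bits^m$, $m=\lceil0.9k\rceil$, with the following property. Let $X$ be an $(n,k)$-source, and let $Y=(Y_1,Y_2)$ be a $(k,k)$ block source with $n$-bit blocks that is independent of $X$. Then, with $\eps=2^{-\Omega(k^{1/6})}$,
\[
|(\iext(X,Y),Y)-(U_m,Y)|\le\eps
\qquad\text{and}\qquad
|(\iext(X,Y),X)-(U_m,X)|\le\eps .
\]
\end{theorem}

Two independent $(n,k)$-sources form a $(k,k)$ block source, so we get the following.

\begin{corollary}
For $C_0\log^6n\le k\le n$ there is a polynomial-time three-source extractor for min-entropy $k$ with output length $\lceil0.9k\rceil$ and error $2^{-\Omega(k^{1/6})}$.
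\end{corollary}

\begin{remark}
Li's hypothesis $k\ge\log^{12}n$ implies ours for all but finitely many $n$. Those $n$ are covered by exhaustive search, as in \cite{Li15}. Under his hypothesis our error is $2^{-\Omega(\log^2n)}=n^{-\omega(1)}$. The constant $0.9$ may be any constant below $1$ (Remark~\ref{rem:rate}). Li also proves a separate result for min-entropy $\log^{2+\eta}n$ and $O(1/\eta)$ sources, which we do not treat.
\end{remark}

Table~\ref{tab:compare} compares the three proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|p{6.1cm}|}
\hline
Construction & Min-entropy & Error & Black boxes besides seeded extractors\\
\hline
\cite{Li15} & $\log^{12}n$ & $2^{-k^{\Omega(1)}}$ & The look-ahead, bounded independence and lightest bin lemmas of \cite{Li13b}; the extractor of \cite{BRSW12}\\
\hline
Via \cite{BCDT19} & $\mathrm{polylog}(n)$ & $2^{-k^{\Omega(1)}}$ & A two-source condenser, itself based on non-malleable extractors\\
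\hline
This paper & $O(\log^6n)$ & $2^{-\Omega(k^{1/6})}$ & None\\
\hline
\end{tabular}
\caption{\textbf{Low-error three-source extractors for polylogarithmic min-entropy.}}
\label{tab:compare}
\end{table}

\section{Overview of the Construction and Techniques}

This section is informal, and it also records where the ideas come from. The proofs do not depend on it.

\subsection{A brief review of the construction in \cite{Li15}}

Li first uses $Y_1$ to sample $N=\mathrm{poly}(n)$ seeds for $X$. This gives $N$ rows, most of which are exponentially close to uniform. He then makes the good rows almost $h$-wise independent, for $h=k^{\Omega(1)}$, by a nested loop from \cite{Li13b}. The outer loop runs over the digits of the row index, and the inner loop is a look-ahead extractor. Next, Feige's lightest bin protocol \cite{Fei99}, brought to extractors in \cite{Li13a}, discards all but a few rows while nearly preserving the fraction of good ones. Two further extractions turn the survivors into a somewhere random source, to which the extractor of \cite{BRSW12} is applied.

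\subsection{The new construction}

We keep Li's plan of sampling, breaking correlations and choosing the lightest bin. We change how correlations are broken, we ask less of the lightest bin, and we finish differently.

\subsubsection{Break correlations with two seed lengths}

We need a function $\cb(y,w,i)$ of a source $y$, a key $w$ and an index $i$. For most keys $w$, the string $\cb(Y,w,i)$ should be uniform even given a few strings $\cb(Y,w_j,j)$ with $j\ne i$ and arbitrary keys $w_j$. Such a function is called a correlation breaker with advice \cite{Coh15,CGL16}. The standard constructions use Cohen's flip-flop, which runs two look-ahead extractions for each bit of advice.

We make \emph{one} extractor call for each bit. As in all alternating extraction \cite{DP07,DW09}, we extract from $y$ and from $w$ in turn, and each output is the next seed. The advice bit only decides whether the extractor reads the whole seed or a short prefix of it.

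Suppose that in some round we read a long seed and a rival reads a short one. Revealing the rival's seed costs ours only a few bits of entropy, which an extractor with very small error tolerates. The rival's next string is then a short function of the source being extracted from, so it can be revealed too, and our next string is still uniform. From then on, the rival's seed is already public at the start of each round, so we stay independent of the rival whichever lengths are used. If the advice contains both the index and its complement, every rival meets such a round.

Each part of this argument is familiar. That a long string keeps its entropy given a few short ones is used in \cite{Li13b,Coh15} and many other places. That strong extractors preserve independence underlies \cite{CS16,CL16} and the independence-merging lemma of \cite{CGL21}. We have not seen a choice between two seed lengths used as the entire mechanism of a correlation breaker.

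\subsubsection{Use the first block to elect a committee}

We use $X$ to sample keys $w_1,\dots,w_N$, at least half of which are good for both blocks of $Y$. Defining good keys by a worst-case choice of rivals, and then sampling them, follows Chattopadhyay and Zuckerman \cite{CZ19}. Player $i$ chooses one of $N/t$ bins according to $\cb(Y_1,w_i,i)$, where $t=\Theta(k^{1/6})$. The lightest bin is a committee of at most $t$ players. The combination of \cite{CZ19} with the lightest bin also appears in \cite{BCDT19}. Here we need only \emph{one} good player in the committee, and a product of variances shows that every bin has one.

\subsubsection{Use the second block to extract}

Each committee member now computes $\cb(Y_2,w_i,i)$ with the same key as before. The good member's string is uniform given the other members' strings, so their XOR is uniform. Merging by XOR after breaking correlations is an idea of Cohen \cite{Coh15}. The result is a short uniform seed. We lengthen it by extracting from both sources again, in the spirit of \cite{Sha08}.

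\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:alt} constructs the correlation breaker, and Section~\ref{sec:ext} proves Theorem~\ref{thm:main}. Section~\ref{sec:conc} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $\circ$ denotes concatenation. All random variables take finitely many values. We say that $A$ is \emph{determined by} $B$ if it is a deterministic function of $B$.

\subsection{Probability distributions}

The \emph{statistical distance} of $A$ and $A'$ is $|A-A'|=\frac12\sum_z|\Pr[A=z]-\Pr[A'=z]|$. For $A\in\bits^m$ and any $B$, we write
\[
\dist(A\mid B)=|(A,B)-(U_m,B)|=\E_{\beta\sim B}\big|(A\mid B=\beta)-U_m\big|,
\]
where $U_m$ is independent of $B$.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item[(a)] $\dist(A\mid B)$ does not increase if $A$ is replaced by a fixed substring of $A$, or $B$ by a function of $B$.
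\item[(b)] $\dist(A\oplus g(A',B)\mid B)\le\dist(A\circ A'\mid B)$ for every function $g$. Here $A'$ may be empty.
\item[(c)] $A_1\circ\dots\circ A_h$ is within $\sum_j\dist(A_j\mid A_1,\dots,A_{j-1})$ of uniform.
\item[(d)] If $A$ and $B$ are independent given $T$, and $M$ is determined by $(A,T)$ or by $(B,T)$, then $A$ and $B$ are independent given $(T,M)$.
\end{enumerate}
\end{fact}

Parts (a) and (b) hold because applying a function cannot increase statistical distance. Part (c) is the hybrid argument. Part (d) holds because, once $T$ is fixed, a value of $M$ constrains only one of $A$ and $B$.

\subsection{Block sources}

\begin{definition}
A pair $(Y_1,Y_2)$ is a \emph{$(k,k)$ block source} if $\hinf(Y_1)\ge k$ and, for each $y_1$ in the support of $Y_1$, the source $Y_2^{y_1}=(Y_2\mid Y_1=y_1)$ has min-entropy at least $k$.
\end{definition}

\subsection{Prerequisites from previous work}

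Our one black box is the seeded extractor of Guruswami, Umans and Vadhan, in its strong form.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
There is an integer constant $c\ge1$ such that the following holds for all positive integers $n,\kappa,\Delta,m$ with $\Delta\ge\log n$, $c\Delta\le\kappa\le n$ and $m\le0.99\kappa$. There is a strong $(\kappa,2^{-\Delta})$-extractor $\bits^n\times\bits^{c\Delta}\to\bits^m$ computable in time $\mathrm{poly}(n)$. The same holds, with a different $c$, for any constant below $1$ in place of $0.99$.
\end{theorem}

We also use the chain rule for min-entropy.

\begin{lemma}[\cite{MW97}]\label{lem:chain}
If $T$ takes at most $2^q$ values, then $\hinf(A\mid T=\tau)\ge\hinf(A)-q-\log(1/\eps)$ with probability at least $1-\eps$ over $\tau\sim T$.
\end{lemma}

Indeed, the inequality holds whenever $\Pr[T=\tau]\ge\eps2^{-q}$, and the other values $\tau$ have total probability at most $\eps$.

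\section{Alternating Extraction}\label{sec:alt}

The next lemma analyzes one round. In it, $T$ is what has been revealed so far, $L$ is a short leak about the seed, and $M$ is a leak about the source that may depend on $L$.

\begin{lemma}\label{lem:step}
Let $E$ be a strong $(\kappa,\eps)$-extractor for $n$-bit sources with seed length $d$. Let $A\in\bits^n$ and $B$ be independent given $T$. Suppose that
\begin{itemize}
\item $S\in\bits^d$ and $L\in\bits^\lambda$ are determined by $(B,T)$, and $M$ is determined by $(A,T,L)$;
\item $T$ and $M$ are strings of fixed lengths that sum to at most $q$, and $\hinf(A)\ge\kappa+q+\log(1/\eps)$.
\end{itemize}
Then
\[
\dist(E(A,S)\mid B,T,M)\le\dist(S\mid T)+2^{\lambda+1}\eps .
\]
\end{lemma}

\begin{proof}
Write $M=f(A,T,L)$, with $f$ defined arbitrarily on inputs that never occur. Let $A_\tau=(A\mid T=\tau)$, and put
\[
e(\tau,l,s)=\dist\big(E(A_\tau,s)\mid f(A_\tau,\tau,l)\big)\in[0,1].
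\]
Fixing $B$ and $T=\tau$ fixes $S$ and $L$, and leaves $A$ distributed as $A_\tau$. Hence, with $U_d$ independent of $T$,
\[
\dist(E(A,S)\mid B,T,M)=\E[e(T,L,S)]\le\E\Big[\max_le(T,l,S)\Big]\le\dist(S\mid T)+\sum_{l\in\bits^\lambda}\E[e(T,l,U_d)].
\]
Fix $l$. The term $\E[e(T,l,U_d)]$ is the average error of $E$, with a uniform seed, on the source $A$ conditioned on a value of $(T,f(A,T,l))$. By Lemma~\ref{lem:chain}, this source has min-entropy at least $\kappa$ except with probability $\eps$. So the term is at most $2\eps$.
\end{proof}

\noindent\textbf{Parameters.} For the rest of the paper, fix $n$ and $k$ as in Theorem~\ref{thm:main}, and let $c$ be the constant of Theorem~\ref{thm:guv}. Let $t$ be the largest power of two with $100c^2t^6\le k$, so that $t=\Theta(k^{1/6})$. Set
\[
a=c\lceil\log n\rceil,\quad N=2^a,\quad b=2a+1,\quad \ell_0=2cat,\quad \ell=ct\ell_0,\quad D=2(b+1)t\ell .
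\]
We choose $C_0$ so large that $t\ge8a\ge40$. Then $D=8c^2a(a+1)t^3\le c^2t^5$, and
\begin{equation}\label{eq:params}
tD\le k/100,\qquad 2b\le N,\qquad t\le N\le2^{t/8}.
\end{equation}
We identify $[N]$ with $\bits^a$. A \emph{key} is a string in $\bits^D$. When we extract from a key, we pad it with zeros to $n$ bits.

\begin{algorithm}[$\cb(y,w,i)$]\label{alg:cb}
\leavevmode\\
\textbf{Input:} $y\in\bits^n$, a key $w$, and an index $i\in[N]$.\\
\textbf{Output:} a string in $\bits^\ell$.\\
\textbf{Subroutines:} two strong extractors from Theorem~\ref{thm:guv}, each for min-entropy $D/2$ and with $\ell$ output bits. The extractor $E_0$ has seed length $\ell_0$ and error $N^{-2t}$. The extractor $E_1$ has seed length $\ell$ and error $2^{-t\ell_0}$. Given an $\ell$-bit string as a seed, $E_0$ reads only its first $\ell_0$ bits.
\begin{enumerate}
\item Let $\sigma=i\circ\bar\imath\circ0\in\bits^b$, where $\bar\imath$ is the bitwise complement of $i$. Let $s_0$ be the first $\ell$ bits of $w$.
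\item In round $v=1,\dots,b$, compute
\[
s_v=\begin{cases}E_{\sigma_v}(y,s_{v-1})&\text{if $v$ is odd,}\\ E_{\sigma_v}(w,s_{v-1})&\text{if $v$ is even.}\end{cases}
\]
\item Output $s_b$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:cb}
Let $Y$ be an $(n,D)$-source and $W_1$ an independent uniform key. Let $h\le t$, let $W_2,\dots,W_h$ be keys determined by $W_1$, and let $i_1,\dots,i_h\in[N]$ be distinct. Then
\[
\dist\big(\cb(Y,W_1,i_1)\mid W_1,\cb(Y,W_2,i_2),\dots,\cb(Y,W_h,i_h)\big)\le N^{1-2t}.
\]
\end{lemma}

\begin{proof}
Let player $j$ run Algorithm~\ref{alg:cb} on $(Y,W_j,i_j)$, producing strings $S^j_0,\dots,S^j_b$. Put $A_v=Y$ for odd $v$ and $A_v=W_1$ for even $v$. Every $W_j$ is determined by $W_1$. So $S^j_0$ is determined by $A_0$, and for $v\ge1$ the string $S^j_v$ is determined by $A_v$ and the seed that player $j$ reads from $S^j_{v-1}$.

Let $J_v$ be the set of players $j$ such that, in at least one of the rounds $1,\dots,v$, player $1$ uses $E_1$ while player $j$ uses $E_0$. Then $J_0=\emptyset$. Also $J_b=\{2,\dots,h\}$: for $j\ge2$ the indices $i_1$ and $i_j$ differ in some bit, and either that bit or its complement gives such a round. Define the transcript
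\[
T_v=\big(\text{all } S^j_u\text{ with }u<v,\ \text{ and all } S^j_v\text{ with }j\in J_v\big).
\]
Every $S^j_v$ is determined by $(A_v,T_v)$. To pass from $T_{v-1}$ to $T_v$, we first reveal the remaining strings of round $v-1$, which are determined by $(A_{v-1},T_{v-1})$. We then reveal some strings of round $v$, which are determined by $A_v$ and what has been revealed. By Fact~\ref{fact:basic}(d), $Y$ and $W_1$ are therefore independent given $T_v$, for every $v$.

We show by induction on $v$ that
\begin{equation}\label{eq:ind}
\dist(S^1_v\mid A_{v-1},T_v)\le2vN^{-2t}.
\end{equation}
For $v=0$, the transcript is empty and $S^1_0$ is uniform and independent of $A_{-1}=Y$. For $v\ge1$, apply Lemma~\ref{lem:step} to the extractor that player $1$ uses in round $v$, with $A=A_v$, $B=A_{v-1}$, $T=T_{v-1}$, and
\begin{itemize}
\item $S$ the seed that player $1$ reads from $S^1_{v-1}$;
\item $L$ the $\ell_0$-bit seeds that the players $j\in J_v\setminus J_{v-1}$ read from their strings $S^j_{v-1}$;
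\item $M=(S^j_v)_{j\in J_v}$.
\end{itemize}
Both $S$ and $L$ are determined by $(B,T)$. The round-$v$ seed of each player in $J_v$ is part of $T$ or of $L$, so $M$ is determined by $(A,T,L)$. The pair $(T,M)$ omits $S^1_v$, so its length is at most $(b+1)t\ell-\ell=D/2-\ell$. Since $\hinf(A)\ge D$, and both extractors have $\log(1/\eps)\le\ell$, the entropy condition holds.

If player $1$ uses $E_0$, then $L$ is empty and $2^\lambda\eps=N^{-2t}$. If player $1$ uses $E_1$, then $\lambda\le(t-1)\ell_0$ and $2^\lambda\eps\le2^{-\ell_0}\le N^{-2t}$. In both cases the lemma and the induction hypothesis give
\[
\dist(S^1_v\mid A_{v-1},T_{v-1},M)\le\dist(S^1_{v-1}\mid T_{v-1})+2N^{-2t}\le2vN^{-2t}.
\]
As $T_v$ is determined by $(A_{v-1},T_{v-1},M)$, this proves \eqref{eq:ind}.

Finally take $v=b$. Then $A_{b-1}=W_1$, the transcript $T_b$ contains the outputs of players $2,\dots,h$, and $2b\le N$.
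\end{proof}

We now measure the quality of a single key. For a source $Y$ on $\bits^n$ and a key $w$, let
\[
\err_Y(w)=\max\ \dist\big(\cb(Y,w,i)\mid(\cb(Y,w_j,j))_{j\in J}\big),
\]
where the maximum is over all $i\in[N]$, all $J\subseteq[N]\setminus\{i\}$ with $|J|<t$, and all keys $(w_j)_{j\in J}$.

\begin{corollary}\label{cor:keys}
Every $(n,D)$-source $Y$ satisfies $\E_{w\in\bits^D}[\err_Y(w)]\le N^{1-t}$.
\end{corollary}

\begin{proof}
Fix $(i,J)$, and for each $w$ choose keys $(w_j)_{j\in J}$ that maximize the distance. These keys are functions of $w$, so by Lemma~\ref{lem:cb} the maximized distance has average at most $N^{1-2t}$. Sum over the at most $N^t$ pairs $(i,J)$.
\end{proof}

\section{The Extractor}\label{sec:ext}

Let $r=N/t$, which is a power of two. We first show that if $N$ players choose among $r$ bins, and half of the players choose with bounded independence, then that half is likely to occupy every bin.

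\begin{lemma}\label{lem:bins}
Let $Z_1,\dots,Z_N$ be random variables in $[r]$, and let $G\subseteq[N]$ with $|G|\ge N/2$. Suppose that any $t/2$ or fewer of the $Z_i$ with $i\in G$ are jointly within $\gamma$ of uniform. Then
\[
\Pr\big[\{Z_i:i\in G\}\ne[r]\big]\le r\big(2^{-t/4}+2r^{t/2}\gamma\big).
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $G_1,\dots,G_{t/4}\subseteq G$, each of size $2r$. Fix $z\in[r]$, and put
\[
\phi_i=1-r\cdot\mathbf 1[Z_i=z],\qquad \Phi=\prod_{g=1}^{t/4}\Big(\frac1{2r}\sum_{i\in G_g}\phi_i\Big)^2 .
\]
Always $\Phi\ge0$, and $\Phi=1$ if no $i\in G$ has $Z_i=z$. So this event has probability at most $\E[\Phi]$.

If the $Z_i$ were independent and uniform, the $\phi_i$ would have mean $0$ and variance $r-1$. The factors of $\Phi$ would then be independent with mean $(r-1)/(2r)$, giving $\E[\Phi]\le2^{-t/4}$. Now $\Phi$ expands into an average of terms, each of which depends on at most $t/2$ of the $Z_i$ with $i\in G$ and has absolute value at most $r^{t/2}$. Its true expectation is therefore at most $2^{-t/4}+2r^{t/2}\gamma$. A union bound over $z$ completes the proof.
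\end{proof}

Here is the whole construction.

\begin{algorithm}[$\iext(x,(y_1,y_2))$]\label{alg:iext}
\leavevmode\\
\textbf{Input:} $x,y_1,y_2\in\bits^n$.\\
\textbf{Output:} a string in $\bits^m$, where $m=\lceil0.9k\rceil$.\\
\textbf{Subroutines:} the function $\cb$, and two strong extractors from Theorem~\ref{thm:guv} for min-entropy $\kappa=\lceil0.95k\rceil$. The extractor $\samp$ has seed length $a$, error at most $1/4$ and output length $D$. The extractor $\Ext$ has seed length $\ell$, error $2^{-t\ell_0}$ and output length $m+\ell$.
\begin{enumerate}
\item For each $i\in[N]$, let $w_i=\samp(x,i)$.
\item Put each $i\in[N]$ in the bin $Z_i\in[r]$ named by the first $\log r$ bits of $\cb(y_1,w_i,i)$. Let $I$ be the set of indices in the least occupied bin, taking the first such bin in case of a tie. Thus $|I|\le t$.
\item Let $R=\bigoplus_{i\in I}\cb(y_2,w_i,i)$.
\item Write $\Ext(x,R)=P\circ S$, where $P$ has $m$ bits and $S$ has $\ell$ bits. Let $Q$ be the first $m$ bits of $\Ext(y_2,S)$. Output $V=P\oplus Q$.
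\end{enumerate}
\end{algorithm}

By \eqref{eq:params}, we have $D\le0.01k$ and $m+\ell\le0.91k\le0.99\kappa$, so Theorem~\ref{thm:guv} does provide these extractors. Since $N=\mathrm{poly}(n)$, the algorithm runs in polynomial time. From now on we run it on sources $X$ and $Y=(Y_1,Y_2)$ as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:seed}
$\dist(R\mid X,Y_1)\le2^{-t/8}+3\cdot2^{-t}$.
\end{lemma}

\begin{proof}
Call a key $w$ \emph{good} if
\[
\err_{Y_1}(w)+\E_{y_1\sim Y_1}\big[\err_{Y_2^{y_1}}(w)\big]\le8N^{1-t},
\]
and \emph{bad} otherwise. Corollary~\ref{cor:keys} applies to $Y_1$ and to every $Y_2^{y_1}$. By Markov's inequality, at most a quarter of all keys are bad.

\emph{Sampling.} This step is Zuckerman's argument that extractors are samplers \cite{Zuc97}. Fewer than $2^\kappa$ strings $x$ make more than half of $w_1,\dots,w_N$ bad. Otherwise the uniform distribution on these strings would be an $(n,\kappa)$-source on which $\samp$ outputs a bad key with probability more than $\frac14+\frac14$. So, except with probability $2^{\kappa-k}$ over $X=x$, the set $G=\{i:w_i\text{ is good}\}$ has size at least $N/2$. Fix such an $x$. This fixes $G$ and the keys, and does not change the distribution of $Y$.

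\emph{Election.} By the definition of $\err_{Y_1}$ and Fact~\ref{fact:basic}(a),(c), any $t$ or fewer of the $Z_i$ with $i\in G$ are jointly within $8tN^{1-t}\le8N^{2-t}$ of uniform. By Lemma~\ref{lem:bins}, every bin meets $G$, and in particular $I\cap G\ne\emptyset$, except with probability $N2^{-t/4}+16N^{3-t/2}$ over $Y_1$.

\emph{XOR.} Fix $Y_1=y_1$, which fixes $I$, and suppose that $I\cap G$ contains an index $i$. Then $R$ is the XOR of $\cb(Y_2^{y_1},w_i,i)$ with fewer than $t$ strings $\cb(Y_2^{y_1},w_j,j)$, $j\ne i$. By Fact~\ref{fact:basic}(a),(b), its distance from uniform is at most
\[
\err_{Y_2^{y_1}}(w_i)\le\sum_{j\in G}\err_{Y_2^{y_1}}(w_j).
\]
Since $G$ does not depend on $y_1$, the sum has expectation at most $8N^{2-t}$ over $y_1\sim Y_1$.

Adding the errors of the three steps gives
\[
\dist(R\mid X,Y_1)\le N2^{-t/4}+2^{\kappa-k}+16N^{3-t/2}+8N^{2-t}.
\]
The first term is at most $2^{-t/8}$ by \eqref{eq:params}. Each of the others is at most $2^{-t}$, because $k\ge100t^6$, $N\ge32$ and $t\ge40$.
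\end{proof}

It remains to analyze Step 4.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $Y_1=y_1$ until the last paragraph. Then $X$ and $Y_2$ are independent $(n,k)$-sources. Let $\delta(y_1)=\dist(R\mid X)$ under this conditioning.

Let $T$ be the list of pairs $(i,w_i)$ with $i\in I$, encoded as a string of $2tD$ bits. Then $T$ is determined by $X$, and $R$ is determined by $(Y_2,T)$. By Fact~\ref{fact:basic}(d), $X$ and $Y_2$ are independent given $T$, and also given $(T,R)$. The pair $(T,R)$ has $2tD+\ell$ bits, $\Ext$ has $\log(1/\eps)\le\ell$, and $\kappa+2tD+2\ell\le k$ by \eqref{eq:params}. So we may apply Lemma~\ref{lem:step} to $\Ext$ twice, with $L$ and $M$ empty. Each application adds an error of $2\cdot2^{-t\ell_0}\le2^{-t}$.

First take the source $X$, the seed $R$ and the transcript $T$. This gives
\[
\dist(P\circ S\mid Y_2,T)\le\dist(R\mid T)+2^{-t}\le\delta(y_1)+2^{-t}.
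\]
Next take the source $Y_2$, the seed $S$, which is determined by $(X,R)$, and the transcript $(T,R)$. This gives
\[
\dist(Q\mid X,T,R)\le\dist(S\mid T,R)+2^{-t}\le\dist(P\circ S\mid Y_2,T)+2^{-t}\le\delta(y_1)+2\cdot2^{-t}.
\]
Now $Q$ is determined by $(S,Y_2)$, and $P$ is determined by $(X,R)$. By Fact~\ref{fact:basic}(a),(b),
\[
\dist(V\mid Y_2)\le\dist(P\circ S\mid Y_2)\qquad\text{and}\qquad\dist(V\mid X)\le\dist(Q\mid X,R).
\]
Hence both $\dist(V\mid Y_2)$ and $\dist(V\mid X)$ are at most $\delta(y_1)+2\cdot2^{-t}$.

Finally, average over $y_1$. The average of $\delta(y_1)$ is $\dist(R\mid X,Y_1)$. By Lemma~\ref{lem:seed}, both $\dist(V\mid Y_1,Y_2)$ and $\dist(V\mid X,Y_1)$ are at most $2^{-t/8}+5\cdot2^{-t}=2^{-\Omega(k^{1/6})}$. These imply the two inequalities of the theorem.
\end{proof}

\begin{remark}\label{rem:rate}
To output $\lceil(1-\alpha)k\rceil$ bits for a constant $0<\alpha\le0.1$, replace the constants $0.99$, $0.95$ and $100$ by $1-\alpha/4$, $1-\alpha/2$ and $10/\alpha$. The inequalities $m+\ell\le(1-\alpha/4)\kappa$ and $\kappa+2tD+2\ell\le k$ still hold, and the proof is unchanged.
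\end{remark}

\section{Conclusions and Open Problems}\label{sec:conc}

We have derived Li's three-source extractor theorem from seeded extractors, using one induction for alternating extraction and one variance computation for the lightest bin. The proof shows slightly more than was claimed, since the output stays close to uniform given $X$ and $Y_1$ together.

We have not optimized the exponent $6$. It would be interesting to know whether an equally short construction can reach min-entropy close to $\log n$, or error $2^{-\Omega(k)}$. The main question remains whether two sources suffice for negligible error at polylogarithmic min-entropy. In our proof the second block is needed for one reason: the committee is chosen by looking at $Y_1$, so its output must be computed from entropy that the election has not seen.

\end{document}
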